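\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\step}[1]{\medskip\noindent{\em #1.}\ }
\begin{document}
\title{\sc Sharp aspect ratio bounds and a closed Ansatz\\
for bosons in anisotropic traps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gross-Pitaevskii ground state in an arbitrary harmonic trap is
considered. For two axes with frequency ratio $\lambda>1$, the aspect
ratios $R$ of the momentum distribution and $S$ of the density are proved
to satisfy $\sqrt\lambda<R<S<\lambda$ at every repulsive interaction
strength. The outer bounds are sharp, and the optimal gaussian always
overestimates $R$. It follows that no ellipsoidal trial function,
including that of Ilinski and Moroz, can give both ratios. An elementary
Ansatz is proposed which is not ellipsoidal and does not need $R$ as
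input. It is proved to approach the ground state and its gradient in the
weak and in the strong interaction limit, and to give the exact leading
correction to $R$ in both.
\end{abstract}

\section{Introduction}

A trapped Bose-Einstein condensate inherits the anisotropy of its trap,
whereas the velocity distribution of a classical gas is isotropic. This
difference was among the signatures of condensation in the first
experiment on ${}^{87}$Rb \cite{And}. How much anisotropy is inherited
depends on the interaction between the atoms, so the aspect ratio also
carries information on the number of condensed particles.

In oscillator units the condensate wave function $f$ minimizes
$E=\int(|\nabla f|^2+Vf^2+\frac A2f^4)$ subject to $\int f^2=1$. It solves
\begin{equation}
(-\Delta+V+Af^2)f=\mu f,\qquad V=\sum_{i=1}^3\omega_i^2x_i^2 ,
\label{gp}
\end{equation}
where $A>0$ is $8\pi$ times the number of atoms times the scattering
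length. We write $x=x_1$, $z=x_3$ and take $\omega_1=1$,
$\omega_3=\lambda>1$. The frequency $\omega_2>0$ is arbitrary, so that
discs, cigars and triaxial traps are all included. The aspect ratios are
defined by
$$
R^2=\frac{K_3}{K_1},\qquad S^2=\frac{M_1}{M_3},\qquad
K_i=\int(\partial_if)^2,\qquad M_i=\int x_i^2f^2 .
$$

Baym and Pethick \cite{BP} described $f$ by a gaussian at small $A$ and by
the Thomas-Fermi profile at large $A$. Dalfovo and Stringari \cite{DS}
solved Eq.~(\ref{gp}) numerically for $\lambda=\sqrt8$, $\omega_2=1$, and
found that $R$ rises from $\sqrt\lambda$ very slowly towards $\lambda$.
Ilinski and Moroz \cite{IM} stated without proof that $R$ increases with
$A$ and has the maximal value $\lambda$. For $\omega_2=1$ they joined the
two limits by the Ansatz
\begin{equation}
f^2\approx A^{-1}W\!\left[A\exp(4C-x_1^2-x_2^2-R^2x_3^2)\right],
\label{im}
\end{equation}
where $W$ is the Lambert function and $C$ is fixed by normalization. Here
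$R$ has to be taken from a numerical solution or an experiment. Other
interpolations were later proposed and tested numerically
\cite{Fet,SS,MD}. At large $A$ the edge of the cloud is a boundary layer
governed by the second Painlev\'e equation \cite{DPS,LPS}. This picture
has been made rigorous for radial traps \cite{GPe,Gal} and for non-radial
planar traps \cite{KS}. It is more precise at large $A$ than the
interpolation given below, but it does not extend to moderate or small
$A$. We know of no earlier proof of bounds on $R$ that are sharp and hold
for all $A$.

In section~\ref{s2} we prove such bounds. They show that the assumption
shared by Eq.~(\ref{im}), the gaussian and the trial function of
Ref.~\cite{SS}, namely that $f$ depends on a single quadratic form, is
never exact. In section~\ref{s3} we replace Eq.~(\ref{im}) by an Ansatz
[Eq.~(\ref{ans})] which drops this assumption, predicts $R$, and has
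proved error estimates. Section~\ref{s4} treats the number of atoms and
the expansion of the cloud.

We use the known facts that the positive minimizer is unique, hence even
in each $x_i$, and that it is smooth and decays faster than any
exponential \cite{LSY}. By elliptic estimates its derivatives decay as
well. The $L^2$ norm is written $\|\cdot\|$, and $u_\pm=\max(\pm u,0)$.

\section{Aspect ratios and the Baym-Pethick trial wave function}
\label{s2}

Equation (\ref{im}) was obtained by integrating first order equations of
the form
\begin{equation}
\partial_if=-q_i\,x_if
\label{first}
\end{equation}
with the postulated coefficients $q_1=q_2=1/(1+Af^2)$ and $q_3=R^2q_1$.
We take Eq.~(\ref{first}) as the definition of functions $q_i$ for the
true ground state, away from the coordinate planes.

The optimal gaussian is proportional to
$\exp(-\frac12\sum\kappa_ix_i^2)$, where $\kappa_i=\kappa_i(\sigma)$ and
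\begin{equation}
\kappa_i(\sigma)=\sqrt{\sigma^2+\omega_i^2}-\sigma,\qquad
\sigma=\frac{A}{4(2\pi)^{3/2}}\sqrt{\kappa_1\kappa_2\kappa_3}.
\label{gauss}
\end{equation}
Since each $\kappa_i(\sigma)$ decreases, there is one root $\sigma>0$, and
it increases with $A$. The aspect ratio of this gaussian is
$R_G=\sqrt{\kappa_3/\kappa_1}$.

\begin{theorem}
For all $A>0$, $\lambda>1$ and $\omega_2>0$,
\begin{equation}
\sqrt\lambda<R<S<\lambda,\qquad R<R_G .
\label{main}
\end{equation}
Moreover $0<q_i<\omega_i$ and $q_3>\lambda q_1$ pointwise, and $q_3/q_1$
is not constant.
\end{theorem}

Theorem 2 will show that $R$ and $S$ tend to $\sqrt\lambda$ as $A\to0$ and
to $\lambda$ as $A\to\infty$. The delicate part of Theorem 1 is the lower
bound on $R$.

\step{The linearized operator}
Put $n=Af^2$ and
$$
L=-\Delta+V+3n-\mu,\qquad Q(u)=\langle u,Lu\rangle .
$$
The operator $L-2n$ annihilates the positive function $f$ and is therefore
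nonnegative. Thus $Q(u)>0$ for $u\ne0$. This gives a maximum principle.
Let $\Omega$ be a half-space $x_i>0$ or the wedge $x,z>0$. If $u$ is
smooth, decays rapidly and vanishes on $\partial\Omega$, and if $(L+c)u>0$
in $\Omega$ for some $c\ge0$, then $u>0$ in $\Omega$. Indeed, testing with
$u_-$ gives $u\ge0$, and at an interior zero one would have
$(L+c)u=-\Delta u\le0$.

Let $g_i=-\partial_if$. From Eq.~(\ref{gp}) and its derivative,
\begin{equation}
Lg_i=2\omega_i^2x_if,\qquad
(L+2\omega_i)(\omega_ix_if-g_i)=2\omega_i\,n\,x_if .
\label{Lg}
\end{equation}
Hence $0<q_i<\omega_i$. Next consider four functions that are odd in both
$x$ and $z$,
$$
a=xzf,\qquad X=xg_3=q_3a,\qquad Z=zg_1=q_1a,\qquad
h=\partial_x\partial_zf .
$$
They come from the operators familiar from the theory of the scissors mode
\cite{GS}. Direct differentiation gives
\begin{equation}
\begin{aligned}
La&=2na+2X+2Z, & LX&=2\lambda^2a+2h,\\
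Lh&=2X+2\lambda^2Z-6nq_1q_3a,\qquad & LZ&=2a+2h .
\end{aligned}
\label{alg}
\end{equation}
It follows that
\begin{align*}
(L+2\lambda)(\lambda Z-h)&=2(\lambda a-X)+6nq_1q_3a,\\
(L+2)(X-h)&=2\lambda^2(a-Z)+6nq_1q_3a .
\end{align*}
Both right sides are positive in the wedge, so that
\begin{equation}
h<\lambda Z,\qquad h<X\qquad(x,z>0).
\label{hb}
\end{equation}
In particular $h<\lambda a$ there. Since
$L(X-\lambda Z)=2(\lambda-1)(\lambda a-h)$, we obtain $X>\lambda Z$, which
is $q_3>\lambda q_1$.

\step{The upper bound on $R$}
Integration by parts gives
\begin{equation}
2\langle h,Z\rangle=K_1,\quad 2\langle h,X\rangle=K_3,\quad
2\langle a,X\rangle=M_1,\quad 2\langle a,Z\rangle=M_3 .
\label{mom}
\end{equation}
With Eq.~(\ref{alg}) this yields, for every real $c$,
\begin{equation}
Q(X-cZ)=(\lambda^2-c)(M_1-cM_3)-(c-1)(K_3-cK_1).
\label{Qc}
\end{equation}
Let $w=\lambda^2Z-X$. It is not zero, because
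$Lw=2(\lambda^2-1)h\not\equiv0$. Equations (\ref{mom}) and (\ref{Qc}) give
\begin{equation}
2\langle h,w\rangle=\lambda^2K_1-K_3,\qquad
Q(w)=(\lambda^2-1)(\lambda^2K_1-K_3).
\label{Qw}
\end{equation}
Since $Q(w)>0$, we have $R<\lambda$.

\step{The lower bound on $R$}
Define $D_zu=g_1\partial_z(u/g_1)$ and $D_xu=g_3\partial_x(u/g_3)$. We
claim that
\begin{equation}
Q(w)>\|D_xw\|^2+\|D_zw\|^2 .
\label{key}
\end{equation}
Suppose this is known. Since $\partial_zg_1=\partial_xg_3=-h$, one has
$\langle g_1,D_zw\rangle=\langle g_3,D_xw\rangle=2\langle h,w\rangle$.
The Schwarz inequality and Eq.~(\ref{Qw}) then give
$$
\lambda^2-1>(\lambda^2K_1-K_3)\Big(\frac1{K_1}+\frac1{K_3}\Big)
=\lambda^2-1+\frac{\lambda^2}{R^2}-R^2 ,
$$
which is $R>\sqrt\lambda$.

By symmetry it suffices to prove (\ref{key}) with all integrals taken over
the wedge. Let $u$ belong to the form domain of $L$ and vanish on the
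boundary of the wedge. For $i=1,3$,
\begin{equation}
Q(u)\ge\int g_i^2\,|\nabla(u/g_i)|^2+\int\frac{2\omega_i^2}{q_i}\,u^2,
\qquad \frac{2\omega_i^2}{q_i}>2\omega_i .
\label{gsr}
\end{equation}
For compactly supported $u$ this is the usual ground state substitution,
based on Eq.~(\ref{Lg}), and holds with equality. The general case follows
by density and Fatou's lemma. We apply it with $i=3$ to $w_+$ and with
$i=1$ to $w_-$. Put $r=q_3/q_1=X/Z$.

We have $w_+=Zm$ with $m=(\lambda^2-r)_+$. Where $m>0$,
$$
g_3\,\partial_z(w_+/g_3)=X\,\partial_z(\lambda^2/r)
=\frac{\lambda^2}{r}\,Z\,\partial_zm,\qquad \frac{\lambda^2}{r}>1 .
$$
Therefore (\ref{gsr}) with $i=3$ gives
\begin{equation}
Q(w_+)\ge\|D_xw_+\|^2+\|Z\partial_zm\|^2+2\lambda\|w_+\|^2 ,
\label{wp}
\end{equation}
with strict inequality unless $w_+=0$. On the other hand
$D_zw_+=g_1(m+z\partial_zm)$, and so
$$
\|D_zw_+\|^2-\|Z\partial_zm\|^2=\int g_1^2\,\partial_z(zm^2)
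=2\int Zh\,m^2\le2\lambda\|w_+\|^2
$$
by (\ref{hb}). The integration by parts is legitimate because $m$ is
bounded and $Z\partial_zm\in L^2$ by (\ref{wp}). Thus (\ref{key}) holds
for $w_+$, unless $w_+=0$.

Similarly $w_-=X\tilde m$ with $\tilde m=(1-\lambda^2/r)_+$. Where
$\tilde m>0$ one has
$g_1\partial_x(w_-/g_1)=(r/\lambda^2)X\partial_x\tilde m$ and
$r/\lambda^2>1$. Now (\ref{gsr}) with $i=1$ and (\ref{hb}) give
\begin{gather*}
Q(w_-)\ge\|D_zw_-\|^2+\|X\partial_x\tilde m\|^2+2\|w_-\|^2,\\
\|D_xw_-\|^2-\|X\partial_x\tilde m\|^2=2\int Xh\,\tilde m^2\le2\|w_-\|^2 ,
\end{gather*}
the first inequality being strict unless $w_-=0$. Each term in
(\ref{key}) is the sum of its values on $w_+$ and $w_-$, and $w\neq0$.
This proves (\ref{key}).

\step{The spatial aspect ratio}
Suppose that $X=cZ$ for a constant $c$. Equation (\ref{mom}) gives
$c=R^2\in(\lambda,\lambda^2)$, and Eq.~(\ref{alg}) gives $h=ka$ with
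$k=(\lambda^2-c)/(c-1)>0$. The identity $Lh=kLa$ then reads
$$
[c+\lambda^2-k(c+1)]\,q_1=n\,(k+3cq_1^2).
$$
The bracket must be positive, so $q_1\le\mbox{const}\cdot n$. By
Eq.~(\ref{first}), $\ln f$ would then stay bounded along lines parallel to
the $x$-axis, which is false. Thus $q_3/q_1$ is not constant, and
Eq.~(\ref{Qc}) with $c=R^2$ gives
$(\lambda^2-R^2)(M_1-R^2M_3)>0$. This is $R<S$.

Dilation of a single coordinate gives the virial identities \cite{DS}
\begin{equation}
\omega_i^2M_i=K_i+I,\qquad I=\frac A4\int f^4 .
\label{vir}
\end{equation}
Hence $S^2=\lambda^2(K_1+I)/(K_3+I)$, which is less than $\lambda^2$
because $K_3>K_1$.

\step{Comparison with the gaussian}
The function
\begin{equation}
j(R)=\frac{R^4-\lambda^2}{\lambda^2-R^2}
\label{j}
\end{equation}
increases from $0$ to $\infty$ on $(\sqrt\lambda,\lambda)$. By
Eq.~(\ref{vir}), $R<S$ is equivalent to $j(R)<I/K_1$. For the gaussian,
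$\kappa_i(\kappa_i+2\sigma)=\omega_i^2$ shows that $R_G$ lies in the same
interval and that $j(R_G)=2\sigma/\kappa_1(\sigma)$. The uncertainty
relation $K_iM_i\ge1/4$ and Eq.~(\ref{vir}) give $2K_i\ge\kappa_i(I)$.
Consequently
$$
\sum_i\sqrt{I^2+\omega_i^2}+2I\;\le\;\sum_i(2K_i+I)+2I=E\;\le\;
\sum_i\sqrt{\sigma^2+\omega_i^2}+2\sigma ,
$$
where the last expression is the energy of the gaussian. Thus
$I\le\sigma$, and $j(R)<I/K_1\le2I/\kappa_1(I)\le j(R_G)$. This completes
the proof of Theorem~1.

\section{Analytical Ansatz without numerical input}
\label{s3}

With $\kappa_i$ from Eq.~(\ref{gauss}), let
$$
U=\sum_i\frac{\kappa_i}{\kappa_1}\,x_i^2,\qquad
b=\frac{1+|\nabla U|^2/4}{1+U},\qquad
\ell=\big[1+(\nu b/4)^2\big]^{1/6}.
$$
We propose the wave function $\Psi>0$ given by
\begin{equation}
\Psi^2=\frac{\ell}{A}\,
\ln\Big[1+\big(e^{\nu/\ell}-1\big)e^{-U/\ell}\Big],
\label{ans}
\end{equation}
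where $\nu=A\Psi(0)^2$ is fixed by $\int\Psi^2=1$. The essential feature
is that $\ell$, which sets the thickness of the edge, depends on the
direction. Each $\kappa_i/\kappa_1$ lies between $\omega_i$ and
$\omega_i^2$, so $b$ lies between positive constants independent of $A$.
Also
\begin{equation}
0\le A\Psi^2-(\nu-U)_+\le\ell\,e^{-|\nu-U|/\ell}.
\label{sand}
\end{equation}
The normalization integral is continuous in $\nu$, vanishes at $\nu=0$ and
tends to infinity with $\nu$. A root therefore exists, and any root may be
used.

\begin{theorem}
Fix the trap and put
$I_0=\frac A4(2\pi)^{-3/2}\sqrt{\omega_1\omega_2\omega_3}$.

(i) As $A\to0$, $\|f-\Psi\|+\|\nabla(f-\Psi)\|=O(A)$. For both $f$ and
$\Psi$,
\begin{equation}
2K_i=\omega_i-I_0+O(A^2),\qquad
2\omega_i^2M_i=\omega_i+I_0+O(A^2),
\label{weak}
\end{equation}
so that $R^2$ and $S^2$ equal $\lambda+(\lambda-1)I_0+O(A^2)$.

(ii) As $A\to\infty$, $\|f-\Psi\|=O(A^{-4/15})$ and
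$\|\nabla(f-\Psi)\|^2/\|\nabla f\|^2=O(1/\ln A)$. For both $f$ and $\Psi$,
\begin{equation}
S^2=\lambda^2+O(A^{-4/15}),\qquad
R^2=\lambda^2\Big(1-\frac{\gamma+o(1)}{\ln A}\Big),
\label{strong}
\end{equation}
where, with $d\theta$ the area element of the unit sphere,
$$
\gamma=\frac{15}{16\pi}\int(\theta_3^2-\theta_1^2)
\ln\Big(\sum_i\omega_i^2\theta_i^2\Big)d\theta>0 .
$$
\end{theorem}

The sign of $\gamma$ is seen by exchanging $\theta_1$ and $\theta_3$. For
$\omega_2=1$ the integral is elementary:
$$
\gamma=\frac54\Big[2+\frac3{k^2}-\frac{3\lambda^2\arctan k}{k^3}\Big],
\qquad k=\sqrt{\lambda^2-1}.
$$

Every function of a quadratic form $\sum c_ix_i^2$ has $R=S$. By
Eq.~(\ref{strong}) it must therefore miss $R^2$ or $S^2$ by at least
$(\lambda^2\gamma/2+o(1))/\ln A$, whatever its profile and parameters.
This applies to Eq.~(\ref{im}) even when the exact $R$ is supplied. For
$\Psi$ both errors are $o(1/\ln A)$. We now prove the theorem, writing $C$
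for constants independent of $A$.

\step{Weak interaction}
Let $f_0$ be the ground state at $A=0$, and let
$D=\sum_i\|(\partial_i+\omega_ix_i)f\|^2$. Comparing the energies of $f$
and $f_0$ gives
$$
D\le\frac A2\int(f_0^4-f^4)\le2A\int f_0^3(f_0-f)\le CA\|f-f_0\| .
$$
By the spectral gap of the oscillator and $\langle f,f_0\rangle>0$, the
square of the oscillator energy norm of $f-f_0$ is at most $CD$. Hence
$f-f_0=O(A)$ in that norm, $D=O(A^2)$ and $I=I_0+O(A^2)$. The $i$th term
of $D$ is $K_i+\omega_i^2M_i-\omega_i$. Together with Eq.~(\ref{vir}) this
proves (\ref{weak}) for $f$.

For $\Psi$, Eq.~(\ref{gauss}) gives $\kappa_i=\omega_i-I_0+O(A^2)$, and
normalization gives $2^{-7/2}\nu=I_0+O(A^2)$. Both $\ell-1$ and
$\nabla\ell$ are uniformly $O(A^2)$. Up to $O(A^2)$ in the energy norm,
$\Psi$ is therefore the normalized multiple of
$e^{-U/2}(1-\frac\nu4e^{-U})$. Gaussian integration yields
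$$
2K_i=\frac{\kappa_i}{\kappa_1}(1-2^{-7/2}\nu)+O(A^2),\qquad
2M_i=\frac{\kappa_1}{\kappa_i}(1+2^{-7/2}\nu)+O(A^2),
$$
which proves (i). Note that $W(u)=u-u^2+\dots$, while
$\ln(1+u)=u-u^2/2+\dots$. The same calculation thus shows that
Eq.~(\ref{im}) gives twice the correct first order change of $M_1$.

\step{Strong interaction: edge profiles}
As $A\to\infty$ one has $\mu\ge E\to\infty$. Introduce
$$
\epsilon=1/\mu,\quad d=\epsilon^{2/3},\quad
\xi_i=\omega_ix_i/\sqrt\mu,\quad \eta=1-|\xi|^2,\quad
f=\sqrt{\mu/A}\;F(\xi).
$$
For the rest of this section norms and derivatives refer to $\xi$. Put
$T_i[F]=\|\partial_iF\|^2$, so that $R^2=\lambda^2T_3[F]/T_1[F]$.

\begin{lemma}
Let $\varphi$ be smooth. Suppose that for $k=0,1,2$ the derivative
$\varphi^{(k)}(s)$ is exponentially small as $s\to-\infty$ and equals
$(\sqrt s)^{(k)}+O(s^{-5/2-k})$ as $s\to+\infty$. Let $Y$ be a family of
smooth functions such that, as $\epsilon\to0$:

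(a) In the shell $1/2\le|\xi|\le2$, $Y=\sqrt\delta\,\varphi(\tau/\delta)$.
Here $\tau-\eta=O(\epsilon)$ in $C^2$, the function $\delta/d$ is bounded
in $C^2$ and away from zero, and $\delta/d\to\beta(\theta)$ uniformly on
the unit sphere.

(b) Outside the shell, $Y-\sqrt{\eta_+}=O(d)$ in $H^2$.

\noindent
Then $\|Y-\sqrt{\eta_+}\|=O(d)$, $\|Y\|_{H^2}=O(1/d)$, and
\begin{equation}
T_i[Y]=\frac12\int\theta_i^2
\Big[\ln\frac1{d\,\beta(\theta)}+c_\varphi\Big]d\theta+o(1),
\label{TY}
\end{equation}
where $c_\varphi$ depends only on $\varphi$.
\end{lemma}

To prove the lemma, let $\Phi(\tau,\delta)=\sqrt\delta\,\varphi(\tau/\delta)$
and $\rho=1+|\eta|/d$, which is comparable to $1+|\tau/\delta|$. The
hypotheses give, in the shell,
$$
|\Phi-\sqrt{\tau_+}|\le Cd^{1/2}\rho^{-5/2},\quad
|\Phi_\tau|\le C(d\rho)^{-1/2},\quad
|\Phi_\delta|\le Cd^{-1/2}\rho^{-5/2},
$$
and $|\nabla^2Y|\le C(d\rho)^{-3/2}$. Since
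$\|\sqrt{\tau_+}-\sqrt{\eta_+}\|^2=O(\epsilon^2\ln\mu)$ there, the two
norm estimates follow by integration. The same bounds show that the shell
contributes $\int4\xi_i^2N(\tau,\delta)+o(1)$ to $T_i$, where
$N=\Phi_\tau^2$. One has $|N_\tau|\le Cd^{-2}\rho^{-2}$ and
$|N_\delta|\le Cd^{-2}\rho^{-4}$, while $|\tau-\eta|=o(d)$ and
$|\delta-d\beta(\theta)|\le d\,(C|\eta|+o(1))$ with $\theta=\xi/|\xi|$.
We may thus replace $(\tau,\delta)$ by $(\eta,d\beta)$ at the cost $o(1)$.
Adding the inner ball and passing to polar coordinates,
$$
T_i[Y]=2\int\theta_i^2\int_{-3}^1(1-\eta)^{3/2}N(\eta,d\beta)\,
d\eta\,d\theta+o(1).
$$
Without the factor $(1-\eta)^{3/2}$ the inner integral equals
$\frac14\ln[1/(d\beta)]+\mbox{const}+o(1)$. That factor changes only the
constant, because $\eta N$ is bounded and tends to $1/4$ for $\eta>0$ and
to $0$ for $\eta<0$. This proves Eq.~(\ref{TY}).

\step{Strong interaction: the ground state}
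For positive $\alpha_1,\alpha_2,\alpha_3$ write
$|p|_\alpha^2=\sum\alpha_ip_i^2$ and
$\Delta_\alpha=\sum\alpha_i\partial_i^2$, and define
$$
{\cal G}_\alpha[u]=\int\big(\epsilon^2|\nabla u|_\alpha^2+P(u)\big),
\qquad P(u)=\tfrac12(u^2-\eta_+)^2+\eta_-u^2 .
$$
For small $\epsilon$ the unconstrained minimum $G(\alpha)$ is attained at
the positive, rapidly decaying solution $F_\alpha$ of
$\epsilon^2\Delta_\alpha F_\alpha=(F_\alpha^2-\eta)F_\alpha$. This
solution is unique by convexity in $u^2$, and it equals $F$ when
$\alpha_i=\omega_i^2$. We show that
\begin{equation}
\epsilon^{-2}G(\alpha)=\frac16\int|\theta|_\alpha^2
\big[2\ln\mu-\ln|\theta|_\alpha^2+c_0\big]d\theta+o(1),
\label{G}
\end{equation}
with $c_0$ independent of $\alpha$. This expansion is in substance that of
the boundary layer theory \cite{DPS,LPS}. We give a proof because it is
needed for three-dimensional non-radial traps.

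The equation $v''=(v^2-s)v$ has a positive solution with
$v\sim\sqrt2\,{\rm Ai}(-s)$ as $s\to-\infty$ and
$v=\sqrt s\,(1+O(s^{-3}))$ as $s\to+\infty$, and these asymptotics may be
differentiated \cite{HM,GPe}. Choose a smooth $B(\xi)>0$ which is constant
for $|\xi|\ge2$ and equals $|\nabla\eta|_\alpha^2=4|\theta|_\alpha^2$ on
the unit sphere. Take $Y=\Phi(\eta,\delta)$ with $\varphi=v$ and
$\delta^3=\epsilon^2B$. Lemma~1 applies with
$\beta^3=4|\theta|_\alpha^2$. Furthermore $P(Y)=\delta^2p(\eta/\delta)$
with a fixed function $p(s)=O((1+|s|)^{-4})$, so that
$$
\int P(Y)=2\epsilon^2\int p\,ds\int|\theta|_\alpha^2\,d\theta
+o(\epsilon^2).
$$
Hence $\epsilon^{-2}{\cal G}_\alpha[Y]$ equals the right side of
Eq.~(\ref{G}).

For the lower bound let $e=-\epsilon^2\Delta_\alpha Y/Y+Y^2-\eta$. We
factor $Y$ out of $F_\alpha$, as in Ref.~\cite{LM}, and drop the term
$\epsilon^2\int Y^2|\nabla(F_\alpha/Y)|_\alpha^2$. This gives
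\begin{equation}
G(\alpha)-{\cal G}_\alpha[Y]\ge
\int\Big[e\,(F_\alpha^2-Y^2)+\tfrac12(F_\alpha^2-Y^2)^2\Big].
\label{split}
\end{equation}
By the equation for $v$,
$$
e=(Y^2-\eta)\Big(1-\frac{|\nabla\eta|_\alpha^2}{B}\Big)
-\frac{\epsilon^2}{\Phi}\Big[\Phi_\tau\Delta_\alpha\eta
+2\Phi_{\tau\delta}\sum_i\alpha_i\partial_i\eta\,\partial_i\delta
+\Phi_{\delta\delta}|\nabla\delta|_\alpha^2
+\Phi_\delta\Delta_\alpha\delta\Big].
$$
The second factor of the first term is $O(|\eta|)$. The asymptotics of $v$
then give $|e|\le Cd^2/\rho$ for $\eta\ge-d$. For $\eta<-d$ they give
$|e|\le C\eta^2$, since there $|v'/v|\le C|s|^{1/2}$ and
$|v''/v|\le C|s|$. Put $J_k=\int\eta_-^kF_\alpha^2$. Completing the square
in (\ref{split}) on the set $\eta\ge-d$, we find
$$
{\cal G}_\alpha[Y]-G(\alpha)\le\frac12\int_{\eta\ge-d}e^2
+C\int_{\eta<-d}\eta^2(F_\alpha^2+Y^2)\le C(d^4+J_2).
$$
Testing the equation for $F_\alpha$ with $\eta_-^3F_\alpha$ gives
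$$
J_4\le\epsilon^2\int|\nabla\eta_-^{3/2}|_\alpha^2F_\alpha^2
\le C\epsilon^2(J_1+J_2).
$$
As $J_2\le J_1+J_4$, it follows that $J_4\le C\epsilon^2J_1$ and
$J_2\le J_1^{2/3}J_4^{1/3}\le CdJ_1$. Finally
$J_1\le{\cal G}_\alpha[Y]\le C\epsilon^2\ln\mu$. Thus
$d^4+J_2=o(\epsilon^2)$, and Eq.~(\ref{G}) is proved.

The separate $T_i$ follow by the usual concavity argument. For every
$\alpha'$,
$$
G(\alpha')\le{\cal G}_{\alpha'}[F_\alpha]
=G(\alpha)+\epsilon^2\sum_i(\alpha_i'-\alpha_i)T_i[F_\alpha].
$$
So $T_i$ lies between the right and left difference quotients of
$\epsilon^{-2}G$ in $\alpha_i$. The divergent part of (\ref{G}) is linear
in $\alpha$ and the finite part is smooth. Letting first $\epsilon$ and
then the increment tend to zero, we obtain at $\alpha_i=\omega_i^2$
\begin{equation}
T_i[F]=\frac16\int\theta_i^2
\big[2\ln\mu-\ln|\theta|_\alpha^2+c_0-1\big]d\theta+o(1).
\label{TF}
\end{equation}
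Subtracting the kinetic energy from (\ref{G}) leaves
$\int P(F)=O(\epsilon^2)$. Now $(F-\sqrt{\eta_+})^2$ is at most $2P/d$
where $|\eta|>d$, and at most $\sqrt{2P}$ everywhere. Similarly
$|F^2-\eta_+|$ is at most $P/d$ where $\eta<-d$, and at most $\sqrt{2P}$
everywhere. The Schwarz inequality therefore gives
\begin{equation}
\|F-\sqrt{\eta_+}\|=O(d),\qquad
\frac{A\,\omega_1\omega_2\omega_3}{\mu^{5/2}}=\int F^2
=\frac{8\pi}{15}+O(\epsilon).
\label{mass}
\end{equation}
In particular $d$ is of order $A^{-4/15}$ and
$\ln\mu=\frac25\ln A+O(1)$. Equation (\ref{TF}) now gives the formula for
$R$ in (\ref{strong}), whatever the value of $c_0$. The formula for $S$
follows from $\int\xi_i^2F^2=\int\xi_i^2\eta_++O(d)$, where the tail is
controlled by $\int\eta_-F^2=O(\epsilon^2)$.

\step{Strong interaction: the Ansatz}
By Eq.~(\ref{gauss}), $\sigma$ is of order $A^{2/5}$, so
$\kappa_i/\kappa_1=\omega_i^2+O(\epsilon^2)$. Integration of (\ref{sand})
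shows that $\nu\to\infty$ and
$$
A\,\omega_1\omega_2\omega_3=\frac{8\pi}{15}\nu^{5/2}
\big[1+O(\epsilon^2)+O(\nu^{-4/3})\big].
$$
Comparison with (\ref{mass}) gives $\nu=\mu(1+O(\epsilon))$. Write
$\Psi=\sqrt{\mu/A}\,Y$. Then $Y=\sqrt\delta\,\varphi(\tau/\delta)$ with
$$
\varphi(s)=\sqrt{\ln(1+e^s)},\qquad \delta=\ell/\mu,\qquad
\tau=\big[\nu-U+\ell\ln(1-e^{-\nu/\ell})\big]/\mu .
$$
Condition (a) of Lemma 1 holds with $\beta^3=|\theta|_\alpha^2/4$. Outside
the shell $Y$ differs from $\sqrt{(\nu-U)_+/\mu}$ by terms that are
exponentially small together with their derivatives, so (b) holds as well.

By Eq.~(\ref{TY}), $T_i[Y]$ is given by (\ref{TF}) with another constant
in place of $c_0$. Also $\|Y-\sqrt{\eta_+}\|=O(d)$. This proves
(\ref{strong}) for $\Psi$, and $\|F-Y\|=O(d)$. Lastly,
$$
\int|\nabla(F-Y)|_\alpha^2=\sum_i\alpha_i\big(T_i[F]-T_i[Y]\big)
+2\langle F-Y,\Delta_\alpha Y\rangle=O(1),
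$$
while $\int|\nabla F|_\alpha^2$ grows like $\ln A$. Returning to the
variables $x_i$ completes the proof of Theorem 2.

\section{Discussion and conclusions}
\label{s4}

Ilinski and Moroz suggested estimating the number of condensed atoms from
the aspect ratio. Theorem 1 turns this into an inequality. For
$\omega_2=1$, Eq.~(\ref{gauss}) can be solved for $A$ in terms of $R_G$,
using $2\sigma=j\kappa_1$ and $\kappa_1^2(1+j)=1$ with $j=j(R_G)$. Since
$R_G$ increases with $A$ and $R<R_G$,
$$
A>2(2\pi)^{3/2}\,\frac{j(R)\,[1+j(R)]^{1/4}}{R}.
$$
In the example of Ref.~\cite{IM}, $\lambda=\sqrt8$ and $A=502$, and the
numerical value taken from Ref.~\cite{DS} is $R=2.3$. Our formulas give
$1.68<R<2.52$ from $A$ alone, and $A>170$ from $R$ alone.

It was also argued in Ref.~\cite{IM} that expansion from the trap always
lowers the aspect ratio. This is not so: {\em for every trap with
$\lambda>1$ and all sufficiently small $A>0$, the limiting aspect ratio
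$R_\infty$ after a sudden release is larger than $R$.} To see this, let
$i\partial_t\psi=-\Delta\psi+A|\psi|^2\psi$ with $\psi(0)=f$. The cubic
term is bounded in $L^2_tW^{1,6/5}$ by
$CA\|\psi\|^2_{L^\infty_tL^3}\|\psi\|_{L^2_tW^{1,6}}$. The endpoint
Strichartz estimate \cite{KT} and a contraction then give, for small $A$,
a global solution with $\psi-e^{it\Delta}f_0=O(A)$ in
$L^\infty_tH^1\cap L^2_tW^{1,6}$. These norms control the time integral of
$$
\frac{dK_i}{dt}=-2A\int{\rm Im}(\bar\psi\,\partial_i\psi)\,
\partial_i|\psi|^2 .
$$
Up to $O(A^2)$ we may therefore insert the free gaussian, whose widths
grow by the factors $(1+\omega_i^2u)^{1/2}$ with $u=4t^2$. This gives
$$
K_i(\infty)-K_i(0)=I_0\int_0^\infty
\frac{\omega_i^2\,du}{(1+\omega_i^2u)\prod_k(1+\omega_k^2u)^{1/2}}+O(A^2),
$$
and hence
$$
R_\infty^2-R^2=2\lambda(\lambda-1)I_0\int_0^\infty
\frac{1-\lambda u}{[(1+u)(1+\lambda^2u)]^{3/2}}\,
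\frac{du}{\sqrt{1+\omega_2^2u}}+O(A^2).
$$
Without the factor $(1+\omega_2^2u)^{-1/2}$ the integral vanishes, as the
substitution $u\to1/(\lambda^2u)$ shows. That factor decreases, and the
rest of the integrand changes sign once, from plus to minus. The integral
is thus positive.

Two questions are left open. We have not proved that $R$ is monotonic in
$A$. Also, the constants in Theorem 2 depend on the trap and are not
explicit, so no numerical accuracy is claimed for Eq.~(\ref{ans}) at
intermediate $A$. Theorem~1 holds there without restriction.

In summary, repulsion raises the aspect ratio of the momentum distribution
above its ideal gas value in every anisotropic harmonic trap, but keeps it
below the spatial aspect ratio, the gaussian estimate and the Thomas-Fermi
value. The gap between the two aspect ratios closes only as $1/\ln A$,
because the thickness of the edge of the cloud depends on the direction.
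The Ansatz (\ref{ans}) incorporates this dependence and needs only the
trap frequencies and $A$.

\end{document}
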